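\documentclass[acmsmall,screen,nonacm]{acmart}
\usepackage{amsmath,mathtools}
\usepackage[ruled,linesnumbered,noend]{algorithm2e}
\usepackage{enumitem}

\newcommand{\eps}{\varepsilon}
\newcommand{\occ}{\operatorname{occ}}
\newcommand{\est}{\widetilde{\operatorname{occ}}}
\newcommand{\per}{\operatorname{per}}
\newcommand{\lcp}{\operatorname{lcp}}
\newcommand{\pad}{\operatorname{pad}}
\newcommand{\polylog}{\operatorname{polylog}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\Count}{\mathsf{Count}}
\newcommand{\Build}{\mathsf{Build}}

\begin{document}

\title{Differentially Private Text Indexing with Polylogarithmic Error}
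\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Given one private text of length at most $n$ over an alphabet $\Sigma$, we want to publish an index that counts the occurrences of any pattern while hiding every individual letter. The error of known methods grows polynomially with the pattern length. We show that this growth is unnecessary. We give a polynomial-time $\eps$-differentially private index that, with high probability, answers every pattern $P$ with additive error $\lceil |P|/\per(P)\rceil\cdot\polylog(n+|\Sigma|)/\eps$, where $\per(P)$ is the shortest period of $P$. The first factor is needed even to answer $P$ alone, and it is constant unless $P$ is highly periodic.

The index extends to occurrences with up to $k$ mismatches. Answering all patterns then costs a factor $(\log(n+|\Sigma|))^{O(k)}$ more error than answering one, and we prove that a factor $(\log n/k)^{\Omega(k)}$ is necessary. The upper bounds also hold under continual observation.
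\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A genome, a location history and a log of purchases are each a single long string. Analysts study such strings through pattern counts: how often a motif repeats, or how often a route is taken, perhaps with a few deviations. The sensitive information is often a single letter, such as one mutation or one visit.

\emph{Differential privacy} at the level of letters addresses this concern. It requires that changing one letter of the text has little effect on the distribution of the output. Fichtenberger, Henzinger and Upadhyay~\cite{FHU} used this model to release the counts of all patterns of length at most $m$, with error $\tilde O(m^{3/2}/\eps)$. Steiner~\cite{Steiner} studied matching with mismatches in the same model, for one pattern fixed in advance. Bernardini, Bille, G{\o}rtz and Steiner~\cite{BBGS} built an index for all patterns in a collection of documents, protecting whole documents. Applied to windows of a single text, their index has error $\tilde O(m/\eps)$, or $\tilde O(\sqrt m/\eps)$ for aperiodic patterns under approximate privacy.

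These bounds are far from what one query requires. A letter lies in only $O(1)$ occurrences of an aperiodic pattern, so its count can be released with error $O(1/\eps)$, however long it is. The difficulty is that the same letter lies in up to $m$ \emph{different} substrings of length $m$. This leaves the following question open.
\begin{quote}
\textit{\underline{Research Question}: Can one private index answer all patterns, of all lengths, almost as accurately as each could be answered alone?}
\end{quote}

\subsubsection*{\bf Our Contributions.}
We show that it can, even when occurrences may contain a constant number of mismatches. Let $\Delta_k(P)$ be the largest number of $k$-mismatch occurrences of $P$ that can cover one position of a string. In particular, $\Delta_0(P)=\lceil|P|/\per(P)\rceil$.

\begin{theorem}[Informal Version of Theorem~\ref{thm:main}]
For every fixed $k\ge0$ there is a polynomial-time $\eps$-differentially private algorithm that builds an index of a text. With high probability, the index estimates the number of $k$-mismatch occurrences of every pattern $P$ with error at most $\Delta_k(P)\cdot\polylog(n+|\Sigma|)/\eps$.
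\end{theorem}

Table~\ref{tab:comparison} compares this with earlier bounds. Our guarantee is pure differential privacy, and it covers insertions and deletions as well as substitutions. Corollary~\ref{cor:stream} extends the result to a text that arrives as a stream.

Both factors in the error are needed. Error $\Omega(\Delta_k(P)/((k+1)\eps))$ is unavoidable for a single pattern (Proposition~\ref{prop:single}). The exponent of our polylogarithmic factor is $O(k+1)$, and for $k\le(\log n)^{0.99}$ it must grow linearly in $k$, even under approximate privacy (Theorem~\ref{thm:lower}). We do not determine the constant in that exponent, and our running time is a large polynomial.

\begin{table}[t]
\centering
\begin{tabular}{l|l|c|c}
\hline
Reference & Patterns & Privacy & Additive error\\
\hline
\cite{FHU} & exact, length $\le m$ & $(\eps,\delta)$ & $\tilde O(m^{3/2}/\eps)$\\
\cite{BBGS}, on windows & exact, length $\le m$ & $\eps$ & $\tilde O(m/\eps)$\\
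\cite{BBGS}, on windows & exact, aperiodic, length $m$ & $(\eps,\delta)$ & $\tilde O(\sqrt m/\eps)$\\
Theorem~\ref{thm:main} & exact, aperiodic, any length & $\eps$ & $\Lambda^{O(1)}/\eps$\\
Theorem~\ref{thm:main} & $k$ mismatches, all patterns & $\eps$ & $\Delta_k(P)\,\Lambda^{O(k+1)}/\eps$\\
Theorem~\ref{thm:lower} & $k$ mismatches, $\Delta_k(P)\le2$ & $(1,\frac1{10})$ & $\ge\frac16\bigl(\frac{\log n}{24k}\bigr)^{k/2}$\\
\hline
\end{tabular}
\caption{Error of private indexes that protect single letters. Here $\Lambda=O(\log((n+|\Sigma|)/\beta))$ for failure probability $\beta$. Section~\ref{sec:prior} explains the reduction to windows.}
\label{tab:comparison}
\end{table}

\subsubsection*{\bf Algorithm Overview}
We do not count an occurrence at its starting position. We count it at a \emph{mark}, a position chosen from the nearby content of the text. Marks are sparse, so one edit disturbs few of them. Every occurrence of a pattern contains a mark at one of a few offsets, which can be computed from the pattern.

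A query thus becomes a count of the marks whose left and right contexts match the two sides of the pattern. We assign a small set of \emph{keys} to each context and to each side of a pattern, so that they share exactly one key when they match and none otherwise. A noisy histogram of pairs of keys then answers all queries.

This works for any public list of polynomially many patterns. To obtain such a list, we first find the frequent exact substrings by doubling their length. We then show that every pattern with many approximate occurrences is made of a few frequent exact pieces.

\subsubsection*{\bf Organization}
Section~\ref{sec:setup} defines the problem and Section~\ref{sec:prelim} collects standard tools. Sections~\ref{sec:algorithm} and~\ref{sec:analysis} give the algorithm and its analysis. Section~\ref{sec:lower} proves the lower bounds and Section~\ref{sec:conclusion} concludes. Appendix~\ref{app:proofs} contains two deferred proofs, and Appendix~\ref{app:related} discusses the origins of our techniques.

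\section{Problem Setup}\label{sec:setup}

\subsection{Notation}
We write $[a..b]$ for an interval of integers and $[b]$ for $[1..b]$. Logarithms are to base two. The alphabet $\Sigma$ and the bound $n$ on the text length are public. For a failure probability $\beta\in(0,1/2)$, put
\[
N\doteq\max\{16,\,n+|\Sigma|\},\qquad \Lambda\doteq\log(N/\beta).
\]
Throughout, $\eps\in(0,1]$, and $O(\cdot)$ hides only absolute constants.

Let $P$ be a nonempty string of length $m$. Its \emph{mismatch set} at position $a$ of $T$, for $1\le a\le|T|-m+1$, is $\{x\in[m]:P[x]\ne T[a+x-1]\}$. If this set has at most $k$ elements, $P$ has a \emph{$k$-mismatch occurrence} at $a$, which \emph{covers} the positions $[a..a+m-1]$. Let $\occ_k(P,T)$ be the number of these occurrences.

\subsection{Privacy Guarantee}
Two texts of length at most $n$ are \emph{neighbors} if they differ by one substitution, insertion or deletion.

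\begin{definition}[Differential Privacy~\cite{DMNS}]
A randomized algorithm $\mathcal M$ is $(\eps,\delta)$-differentially private if
$\Pr[\mathcal M(T)\in E]\le e^{\eps}\Pr[\mathcal M(T')\in E]+\delta$
for all neighbors $T,T'$ and all events $E$. When $\delta=0$ it is $\eps$-differentially private, or $\eps$-DP.
\end{definition}

\subsection{Differentially Private Text Indexing}
Given $T$ and $k$, the task is to privately publish a data structure that returns an estimate $\est_k(P)$ of $\occ_k(P,T)$ for every $P$. Once it is published, queries cost no further privacy. We measure the error of each pattern against the following quantity.

\begin{definition}[Overlap Number]
$\Delta_k(P)$ is the maximum, over all strings $S$ and positions $x$, of the number of $k$-mismatch occurrences of $P$ in $S$ that cover $x$.
\end{definition}

One edit changes $\occ_k(P,T)$ by at most $\Delta_k(P)$, so the Laplace mechanism answers $P$ alone with expected error $\Delta_k(P)/\eps$.

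\section{Preliminaries}\label{sec:prelim}

\subsection{Privacy}
We use the following standard facts~\cite{DMNS,DR}. We assume that Laplace variables can be sampled in constant time.

\begin{lemma}[Laplace Mechanism]\label{lem:laplace}
If a vector-valued function changes by at most $D$ in $L_1$ norm between neighbors, then adding independent Laplace noise of scale $D/\eps$ to each coordinate is $\eps$-DP. A Laplace variable of scale $b$ exceeds $b\ln(1/\gamma)$ in absolute value with probability $\gamma$.
\end{lemma}

\begin{lemma}[Composition]\label{lem:composition}
Running algorithms that are $\eps_1,\dots,\eps_r$-DP, each chosen as a function of the earlier outputs, is $(\sum_i\eps_i)$-DP.
\end{lemma}

\subsection{Periods and Dyadic Intervals}
An integer $p\ge1$ is a \emph{period} of $W$ if $W[x]=W[x+p]$ whenever both sides are defined, and $\per(W)$ is the least period. We call $W$ \emph{periodic} if $\per(W)\le|W|/4$ and \emph{aperiodic} otherwise. The \emph{extension} of $W$ continues it in both directions with period $\per(W)$. Exact occurrences of $W$ start at least $\per(W)$ apart, and the extension attains this spacing. Hence $\Delta_0(W)=\lceil|W|/\per(W)\rceil$, which is at most $4$ for aperiodic $W$.

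\begin{lemma}[Fine and Wilf~\cite{FW}]\label{lem:fw}
A string of length at least $p+q$ with periods $p$ and $q$ has period $\gcd(p,q)$.
\end{lemma}

A \emph{dyadic interval} has the form $[a2^h..(a+1)2^h-1]$. Among the dyadic intervals contained in $[0..M]$, each point lies in $O(\log(M+2))$. Every subinterval of $[0..M]$ is partitioned by its $O(\log(M+2))$ maximal dyadic subintervals, and we call this its \emph{dyadic partition}.

\section{Algorithm}\label{sec:algorithm}

\begin{theorem}\label{thm:main}
Let $k\ge0$. There is an $\eps$-differentially private algorithm that, given a text $T$ of length at most $n$, builds an index in expected time $N^{O(k+1)}$. The index answers a pattern $P$ in $O(|P|)$ time. With probability at least $1-\beta$, every nonempty pattern $P$ satisfies
\[
\bigl|\est_k(P)-\occ_k(P,T)\bigr|\le\Delta_k(P)\cdot\Lambda^{O(k+1)}/\eps .
\]
\end{theorem}

We assume $k\le\log N$, since otherwise the bound exceeds $n$ and the answer $0$ suffices. This section describes the algorithm and Section~\ref{sec:analysis} proves the theorem.

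\subsection{Prior Techniques}\label{sec:prior}
The vector of counts of all length-$m$ patterns has $L_1$-sensitivity $\Theta(m)$, so the Laplace mechanism has error linear in $m$. Bernardini et al.~\cite{BBGS} show that all lengths up to $m$ can be handled together at only a polylogarithmic extra cost. Their method applies to a single text under substitutions. Cut the text into blocks of length $m$, count within each pair of consecutive blocks, and subtract the counts within the interior blocks. One substitution affects $O(1)$ of these documents. Their bound for capped counts gives the third row of Table~\ref{tab:comparison}, since an aperiodic pattern occurs $O(1)$ times in each document.

This approach still pays for each of the $m$ starting positions from which a pattern can reach the edited letter. We replace those positions by polylogarithmically many marks.

\subsection{Counting a Public List of Patterns}\label{sec:count}
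The main component is a procedure $\Count$ with the following guarantee.

\begin{proposition}\label{prop:count}
Let $\cP$ be a public set of at most $N^{12(k+1)}$ nonempty strings of length at most $n$. Then $\Count(T,\cP,k,\eps)$ is $\eps$-DP and runs in expected time $N^{O(k+1)}$. With probability at least $1-\beta$, it estimates $\occ_k(P,T)$ within $\Delta_k(P)\Lambda^{O(k+1)}/\eps$ for all $P\in\cP$.
\end{proposition}

The procedure treats each \emph{scale} $\ell\in\{1,2,4,\dots,2^{\lceil\log n\rceil}\}$ separately. Fix $\ell$, let $\cP_\ell$ be the patterns with length in $(\ell/2,\ell]$, and put
\[
\tau\doteq\Bigl\lfloor\frac{\ell}{4(k+1)}\Bigr\rfloor .
\]
The scale is \emph{short} if $\tau<4$, that is, if $\ell<16(k+1)$. Otherwise it is \emph{long}, and $4(k+1)\tau\le\ell\le5(k+1)\tau$.

\subsubsection{Marks}
Each mark has a \emph{class} $c\in[0..\log\ell]$, and a position is marked at most once in each class. At a short scale, every position of $T$ is a mark of class $0$.

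Now let the scale be long. A \emph{gram} is a string of length $\tau$. The \emph{blocks} of $P\in\cP_\ell$ are the $k+1$ disjoint substrings $P[2(j-1)\tau+1..2j\tau]$ for $j\in[k+1]$. A block is \emph{rough} if all its grams are aperiodic. Let $\cB$ be the set of rough blocks of patterns in $\cP_\ell$, and put $\lambda\doteq\ln\bigl(4(k+1)N^{12(k+1)}\bigr)$.

\begin{lemma}[Selection]\label{lem:select}
From $\cB$ alone, one can find in expected time $N^{O(k+1)}$ a set $\cS$ of grams with the following property. In every block of $\cB$, the number of positions at which a gram of $\cS$ starts is at least $1$ and at most $120\lambda$.
\end{lemma}

The proof is in Appendix~\ref{app:proofs}. The first such position in a rough block is its \emph{selected position}.

Periodic grams need other landmarks. Consider an occurrence of a periodic gram $G$ in some string, and let $p=\per(G)$.
\begin{itemize}[leftmargin=6mm]
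\item Its \emph{defects} are the positions at which the string differs from the extension of $G$, aligned with this occurrence.
\item Its \emph{root position} is the first position of the occurrence at which the lexicographically least rotation of $G[1..p]$ starts. This is one of its first $p$ positions.
\item Its \emph{period class} is the integer $c\ge1$ with $2^{c-1}\le p<2^c$.
\end{itemize}
We mark $T$ by three rules.
\begin{enumerate}[label=(M\arabic*),leftmargin=11mm]
\item In every exact occurrence of a block of $\cB$, mark the selected position with class $0$.
\item For every occurrence of a periodic gram, take the $2k+1$ nearest defects on each side, or all of them if there are fewer. Mark with class $0$ those within distance $\ell$ of the start of the gram.
\item For every occurrence of a periodic gram, mark the root position with the period class.
\end{enumerate}

\begin{lemma}[Sparsity]\label{lem:sparse}
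There are public bounds $D_0=O((k+1)^2\log N)$ and $D_c=O(\ell/2^c)$ for $c\ge1$ such that, in every text, any $\ell$ consecutive positions contain at most $D_c$ marks of class $c$.
\end{lemma}

This proof is also in Appendix~\ref{app:proofs}. The lemma holds for every text, which is what privacy requires. The \emph{record} of a mark $x$ is the pair consisting of its \emph{left context}, the reversal of $T[x-\ell..x-1]$, and its \emph{right context} $T[x..x+\ell-1]$. Both are clipped at the ends of the text.

\subsubsection{Anchors}
Let $P\in\cP_\ell$ have length $m$, and let $M\subseteq[m]$ have at most $k$ elements. We assign to $M$ an \emph{anchor} in $[m]$ and a class. At a short scale, the anchor is $1$ and the class is $0$. At a long scale, let $j$ be the first block of $P$ that is disjoint from $M$. It exists because there are $k+1$ blocks. If this block is not rough, let $G_j$ be the leftmost occurrence of a periodic gram in it, and consider the defects of $G_j$ in $P$.
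\begin{enumerate}[label=(A\arabic*),leftmargin=11mm]
\item If block $j$ is rough, the anchor is its selected position and the class is $0$.
\item If $G_j$ has more than $k$ defects, let $E_j$ consist of the $k+1$ nearest on each side, or all on that side if there are fewer. Then $|E_j|\ge k+1$. The anchor is the least element of $E_j\setminus M$ and the class is $0$.
\item If $G_j$ has at most $k$ defects, the anchor is its root position and the class is its period class.
\end{enumerate}

Partition $[m]$ into $O((k+1)^2)$ intervals, called \emph{cells}. We require that every block is a union of cells, and that every possible anchor and every element of every $E_j$ is a cell by itself. The \emph{shape} of $M$ is the sequence of cells that contain its elements, taken in increasing order and with repetition. The shape determines $j$ and $E_j\cap M$, so it determines the anchor and the class. We write these as $o(\sigma)$ and $c(\sigma)$ for a shape $\sigma$. Since $k\le\log N$, a pattern has $(\log N)^{O(k+1)}$ shapes.

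\subsubsection{Keys}
Let $\cW$ consist of the suffixes and the reversed prefixes of the patterns in $\cP_\ell$, including the empty string.

\begin{definition}[Probe]
A \emph{probe} is a tuple $\pi=(Q;I_1,\dots,I_d)$ with $Q\in\cW$, $0\le d\le k$, and intervals $I_i\subseteq[1..|Q|]$. A string $X$ \emph{satisfies} $\pi$ if $|X|\ge|Q|$ and $X[1..|Q|]$ differs from $Q$ in exactly $d$ positions $x_1<\dots<x_d$, with $x_i\in I_i$ for each $i$.
\end{definition}

A pattern $P$ and a shape $\sigma$ with anchor $o$ define two probes. The \emph{right probe} $\pi^{\mathrm R}_{P,\sigma}$ consists of $P[o..m]$ and the cells of $\sigma$ at or after $o$. The \emph{left probe} $\pi^{\mathrm L}_{P,\sigma}$ consists of the reversal of $P[1..o-1]$ and the cells of $\sigma$ before $o$, in reverse order. In both, the cells are re-indexed to positions of the probe's string.

\begin{lemma}[Keys]\label{lem:keys}
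There are maps $A$, from strings of length at most $\ell$ to sets of keys, and $B$, from probes to sets of keys, such that
\[
|A(X)\cap B(\pi)|=\begin{cases}1&\text{if $X$ satisfies $\pi$,}\\0&\text{otherwise.}\end{cases}
\]
The maps depend only on $\cW,\ell,k$ and $\Sigma$, and can be evaluated in time $N^{O(k+1)}$. Every set $A(X)$ and $B(\pi)$ has at most $K=(\log N)^{O(k+1)}$ elements.
\end{lemma}

We prove this in Section~\ref{sec:correct}. Let $h_c(\kappa,\kappa')$ be the number of marks of class $c$ whose record $(X,X')$ has $\kappa\in A(X)$ and $\kappa'\in A(X')$. We will show that
\begin{equation}\label{eq:identity}
\occ_k(P,T)=\sum_{\text{shapes }\sigma}\ \sum_{\kappa\in B(\pi^{\mathrm L}_{P,\sigma})}\ \sum_{\kappa'\in B(\pi^{\mathrm R}_{P,\sigma})}h_{c(\sigma)}(\kappa,\kappa').
\end{equation}
Algorithm~\ref{alg:count} evaluates this sum on noisy counters.

\begin{algorithm}[t]
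\DontPrintSemicolon
$\eps'\gets\eps/(\log n+2)^2$\;
\ForEach{scale $\ell$}{
 From $\cP_\ell$, compute $\cS$, the shapes, the probes, and the maps $A$ and $B$\;
 Compute the marks of $T$ and their records\;
 \ForEach{counter $h_c(\kappa,\kappa')$ that appears in \eqref{eq:identity} for some $P\in\cP_\ell$}{
  Add Laplace noise of scale $10D_cK^2/\eps'$ to it, once\;
 }
 Estimate each $P\in\cP_\ell$ by \eqref{eq:identity}, using the noisy counters\;
}
\caption{$\Count(T,\cP,k,\eps)$}\label{alg:count}
\end{algorithm}

\subsection{Finding the List}\label{sec:find}
It remains to construct privately a list $\cP$ that contains every pattern with a large count. We first find the frequent exact substrings whose lengths are powers of two, by doubling as in~\cite{BBGS}. The count of a periodic string is too sensitive to be tested accurately. We therefore test only aperiodic strings, and obtain the periodic ones by extending shorter strings that have already passed.

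Let $L\doteq\lfloor\log n\rfloor+1$. Apply Proposition~\ref{prop:count} with $k=0$, privacy parameter $\eps/(2L)$ and failure probability $\beta/(2L)$. Let $\alpha=\Lambda^{O(1)}/\eps$ be the resulting public error bound for patterns with $\Delta_0\le4$. Algorithm~\ref{alg:build} gives the full construction.

\begin{algorithm}[t]
\DontPrintSemicolon
\For{$i=0,\dots,L-1$}{
 $\cC_i\gets\Sigma$ if $i=0$, and $\cC_i\gets\{WW':W,W'\in\cF_{i-1}\}$ otherwise\;
 Run $\Count(T,\cC_i,0,\eps/(2L))$\;
 $\cA_i\gets$ the aperiodic strings of $\cC_i$ with estimate at least $2\alpha$, keeping only the first $n$\;\label{line:cap}
 $\cF_i\gets\cA_i\cup\{$the extension of $W$ to the right, to length $2^i$ $:W\in\cA_t,\ t<i\}$\;
}
$\cD\gets$ the empty string and all $W$ with $1\le|W|\le n$ whose prefix and suffix of length $2^i$ lie in $\cF_i$, for $i=\lfloor\log|W|\rfloor$\;
$\cP\gets$ all nonempty strings $W_0a_1W_1\cdots a_rW_r$ of length at most $n$, with $r\le2k$, $W_j\in\cD$ and $a_j\in\Sigma$\;
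Run $\Count(T,\cP,k,\eps/2)$ and store the estimates in a trie of $\cP$\;
\KwRet the trie, which answers $0$ for every pattern outside $\cP$\;
\caption{$\Build(T,k,\eps,\beta)$}\label{alg:build}
\end{algorithm}

The cap in Line~\ref{line:cap} ensures $|\cF_i|\le nL\le N^2$ on every run. A string of $\cD$ is determined by its length, its prefix and its suffix. Hence
\begin{equation}\label{eq:sizes}
|\cC_i|\le N^4,\qquad|\cD|\le N^5,\qquad|\cP|\le(2k+1)N^{12k+5}\le N^{12(k+1)},
\end{equation}
and Proposition~\ref{prop:count} applies to every call.

\section{Analysis}\label{sec:analysis}

\subsection{Correctness}\label{sec:correct}

We first construct the keys. The idea is to remove the mismatches between a context and a probe one at a time. At each step, a public pivot string lets one side locate the first mismatch without seeing the other side.

\begin{proof}[Proof of Lemma~\ref{lem:keys}]
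Let $\$$ be a new letter, and let $\pad(W)$ be $W$ padded with $\$$ to length $\ell$. Let $\cU\subseteq(\Sigma\cup\{\$\})^\ell$ consist of all strings within Hamming distance $2k$ of $\pad(Q')$, for some prefix $Q'$ of a string in $\cW$. Then $|\cU|=N^{O(k+1)}$. Place $\cU$ in lexicographic order at the leaves of a balanced binary tree, which has depth $O((k+1)\log N)$. The \emph{pivot} $C_z$ of an internal node $z$ is the leftmost leaf of its right subtree.

Let $Y\ne Z$ be leaves with lowest common ancestor $z$. Put $u=\lcp(Y,C_z)$ and $v=\lcp(Z,C_z)$, where $\lcp$ is the length of the longest common prefix. The smaller of $Y,Z$ is less than $C_z$, and the larger is at least $C_z$. So the first mismatch of $Y$ and $Z$ is at position $\min(u,v)+1$. There, $Z$ agrees with $C_z$ if $u<v$, and $Y$ agrees with $C_z$ if $u>v$. If $u=v$, neither does.

\emph{One step.} We define labeled moves on each side.

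A \emph{data move} from $Y$ chooses an ancestor $z$ of $Y$, a type $t\in\{<,=,>\}$, and a dyadic interval $J\subseteq[0..\ell]$ containing $u=\lcp(Y,C_z)$. Its label is $(z,e,t,J)$, where $e$ is the child of $z$ whose subtree contains $Y$. If $t$ is $>$, the move leaves $Y$ unchanged. Otherwise it requires $u<\ell$ and replaces $Y[u+1]$ by $C_z[u+1]$.

A \emph{query move} from $Z$, for an interval $I\subseteq[\ell]$, chooses an ancestor $z$ of $Z$ and a type $t$. With $v=\lcp(Z,C_z)$, it also chooses a member $J$ of the dyadic partition of the interval
\[
\{u\in[0..\ell]:\ u\mathrel{t}v\ \text{ and }\ \min(u,v)+1\in I\}.
\]
Its label is $(z,e,t,J)$, where $e$ is the child of $z$ whose subtree does \emph{not} contain $Z$. If $t$ is $<$, the move leaves $Z$ unchanged. Otherwise it replaces $Z[v+1]$ by $C_z[v+1]$.

Each side has $O((k+1)\log^2N)$ moves, with distinct labels. In a common label, $z$ must be the lowest common ancestor of $Y$ and $Z$, the type $t$ must be the true relation between $u$ and $v$, and $J$ must be the member of the partition that contains $u$. So there is a common label exactly when $Y\ne Z$ and their first mismatch lies in $I$, and it is then unique. The two moves with that label remove the first mismatch and change no other position.

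\emph{The keys.} Given $X$, let $X^\circ$ be its longest prefix that is within Hamming distance $k$ of an equally long prefix of a string in $\cW$. Start from $Y_0=\pad(X^\circ)$. The set $A(X)$ consists of all tuples $(\rho_1,\dots,\rho_d,J,J')$ with $0\le d\le k$, where:
\begin{itemize}[leftmargin=6mm]
\item $\rho_1,\dots,\rho_d$ label successive data moves from $Y_0$ to some $Y_d$;
\item $J\subseteq[0..|\cU|]$ is a dyadic interval containing the rank of $Y_d$ in $\cU$;
\item $J'\subseteq[0..\ell]$ is a dyadic interval containing $|X^\circ|$.
\end{itemize}
Given $\pi=(Q;I_1,\dots,I_d)$, start from $Z_0=\pad(Q)$. The set $B(\pi)$ consists of all tuples $(\rho_1,\dots,\rho_d,J,J')$, where:
\begin{itemize}[leftmargin=6mm]
\item $\rho_1,\dots,\rho_d$ label successive query moves, for $I_1,\dots,I_d$, from $Z_0$ to some $Z_d$;
\item $J$ is in the dyadic partition of the ranks of the strings in $\cU$ that begin with $Z_d[1..|Q|]$, which form an interval;
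\item $J'$ is in the dyadic partition of $[|Q|..\ell]$.
\end{itemize}
A move changes at most one letter, so all these strings stay in $\cU$. Both sets have size $\bigl(O((k+1)\log^2N)\bigr)^{k+1}=(\log N)^{O(k+1)}$, and can be listed in time $N^{O(k+1)}$.

By the analysis of one step, a common key exists exactly when three conditions hold, and it is then unique. First, $|X^\circ|\ge|Q|$. Second, the first $d$ mismatches of $Y_0$ and $Z_0$ lie in $I_1,\dots,I_d$ respectively. Third, there is no other mismatch in the first $|Q|$ positions. Together these say that $X^\circ$ satisfies $\pi$, which implies that $X$ does. Conversely, if $X$ satisfies $\pi$, then $X[1..|Q|]$ is within distance $k$ of $Q$. So $|X^\circ|\ge|Q|$, and $X^\circ$ satisfies $\pi$.
\end{proof}

\begin{lemma}[Anchors Are Marked]\label{lem:anchor}
Let $P\in\cP_\ell$, and let $\sigma$ be a shape of $P$.
\begin{enumerate}[label=(\roman*),leftmargin=8mm]
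\item If $P$ occurs at $a$ with a mismatch set of shape $\sigma$, then $a+o(\sigma)-1$ is a mark of class $c(\sigma)$.
\item $D_{c(\sigma)}=O(\Delta_k(P)\log^3N)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Both claims are immediate at a short scale. At a long scale, let $M$ be the mismatch set. The chosen block $j$ occurs exactly in $T$. So in cases (A1) and (A3), rules (M1) and (M3) mark the anchor.

In case (A2), the anchor is a defect in $P$ and is not in $M$. It is therefore a defect of the corresponding occurrence of $G_j$ in $T$. Every defect in $T$ between that gram and the anchor, inclusive, comes from a defect in $P$ or from an element of $M$. There are at most $(k+1)+k$ of these. The anchor is within distance $\ell$ of the start of the gram, so (M2) marks it. This proves (i).

Claim (ii) holds for class $0$ because $k\le\log N$. A class $c\ge1$ arises only in case (A3). There $P$ is within Hamming distance $k$ of a string with period $p=\per(G_j)<2^c$. In the extension of $G_j$, the pattern has $k$-mismatch occurrences at all shifts by multiples of $p$. Thus $\Delta_k(P)\ge|P|/p>\ell/2^{c+1}$, while $D_c=O(\ell/2^c)$.
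\end{proof}

\begin{lemma}[Accuracy of $\Count$]\label{lem:accuracy}
Identity~\eqref{eq:identity} holds. With probability at least $1-\beta$, Algorithm~\ref{alg:count} has error at most $\Delta_k(P)\Lambda^{O(k+1)}/\eps$ on every $P\in\cP$.
\end{lemma}

\begin{proof}
Fix $P$ and $\sigma$. By Lemma~\ref{lem:keys}, the inner double sum in \eqref{eq:identity} counts the marks $x$ of class $c(\sigma)$ whose contexts satisfy both probes. The contexts satisfy both probes exactly when $P$ occurs at $x-o(\sigma)+1$ with a mismatch set of shape $\sigma$. By Lemma~\ref{lem:anchor}(i), every such occurrence arises from one of these marks. Each occurrence has exactly one shape, so summing over $\sigma$ gives \eqref{eq:identity}.

There are $N^{O(k+1)}$ noisy counters. By Lemma~\ref{lem:laplace} and a union bound, with probability at least $1-\beta$ the noise in every counter of class $c$ is $O((k+1)\Lambda D_cK^2/\eps')$. The estimate of $P$ adds at most $K^2$ counters for each of its $(\log N)^{O(k+1)}$ shapes. Lemma~\ref{lem:anchor}(ii) now gives the bound.
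\end{proof}

We turn to Algorithm~\ref{alg:build}. Call a nonempty string \emph{frequent} if it has at least $3\alpha$ exact occurrences in $T$. Nonempty substrings of frequent strings are frequent. Let $\mathcal E$ be the event that, in the first $L$ calls to $\Count$, every aperiodic string is estimated within $\alpha$. Conditioned on the earlier outputs, each call fails with probability at most $\beta/(2L)$. So $\Pr[\mathcal E]\ge1-\beta/2$.

\begin{lemma}\label{lem:exact}
On the event $\mathcal E$, every frequent string is in $\cD$.
\end{lemma}

\begin{proof}
An aperiodic string with estimate at least $2\alpha$ occurs in $T$. At most $n$ strings of one length occur in $T$, so the cap in Line~\ref{line:cap} removes nothing. We show by induction on $i$ that a frequent string $W$ of length $2^i$ is in $\cF_i$, and that it is in $\cA_i$ if it is aperiodic.

Suppose $W$ is aperiodic. Either $i=0$, or both halves of $W$ are frequent and lie in $\cF_{i-1}$. So $W\in\cC_i$. Its estimate is at least $2\alpha$, and hence $W\in\cA_i$.

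Suppose $p=\per(W)\le2^i/4$. Choose $t$ with $2p\le2^t<4p$, so that $t<i$. Let $W'$ be the prefix of $W$ of length $2^t$. If $W'$ had a period $q<p$, then by Lemma~\ref{lem:fw} it would have period $\gcd(p,q)$. This divides $p$, so it would be a period of $W$, contradicting minimality. Thus $\per(W')=p>|W'|/4$. The string $W'$ is frequent and aperiodic, so it lies in $\cA_t$. Its extension $W$ lies in $\cF_i$.

Finally, a frequent string of any length has a frequent prefix and a frequent suffix of the length required in the definition of $\cD$.
\end{proof}

\begin{lemma}\label{lem:split}
On the event $\mathcal E$, every pattern with $\occ_k(P,T)\ge6\alpha$ is in $\cP$.
\end{lemma}

\begin{proof}
Let $R=\occ_k(P,T)$. Give each position of $P$ a weight equal to the number of these $R$ occurrences that have a mismatch there. The total weight is at most $kR$.

Scan $P$ from left to right, growing a segment. When the next letter would raise the weight of the segment above $R/2$, make that letter a separator and start a new, empty segment. Each separator, together with the segment before it, has weight above $R/2$. So there are at most $2k$ separators.

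Each segment has weight at most $R/2$, so at least $R/2\ge3\alpha$ of the occurrences match it exactly. These matches are at distinct positions of $T$. Every segment is therefore empty or frequent, and lies in $\cD$ by Lemma~\ref{lem:exact}.
\end{proof}

\subsection{Privacy}

\begin{lemma}\label{lem:privacy}
Algorithms~\ref{alg:count} and~\ref{alg:build} are $\eps$-differentially private.
\end{lemma}

\begin{proof}
In Algorithm~\ref{alg:count}, the set $\cS$, the maps $A$ and $B$, and the list of counters are computed without looking at $T$. Fix them, together with a scale $\ell$ and a class $c$.

Whether $x$ is a mark of class $c$, and its record if it is, depends only on the part of the text within distance $2\ell$ of $x$. Write two neighbors as $T=UaV$ and $T'=UbV$, with $|a|,|b|\le1$. Exclude the last $2\ell$ positions of $U$, the edited letter, and the first $2\ell$ positions of $V$. Every other position of either text has a counterpart in the other with an identical neighborhood.

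The excluded positions form an interval of length at most $5\ell$ in each text. By Lemma~\ref{lem:sparse}, the two multisets of class-$c$ records therefore differ by at most $10D_c$ insertions and deletions. A record contributes $1$ to at most $K^2$ counters. So $h_c$ has $L_1$-sensitivity at most $10D_cK^2$, and its release is $\eps'$-DP by Lemma~\ref{lem:laplace}. There are at most $(\log n+2)^2$ pairs $(\ell,c)$, so Algorithm~\ref{alg:count} is $\eps$-DP by Lemma~\ref{lem:composition}.

Algorithm~\ref{alg:build} reads $T$ only through $\Count$, and each list it passes is a function of earlier outputs. The privacy parameters of the calls sum to $L\cdot\eps/(2L)+\eps/2=\eps$.
\end{proof}

\subsection{Performance}

\begin{proof}[Proof of Proposition~\ref{prop:count} and Theorem~\ref{thm:main}]
The sets $\cB$, $\cW$ and $\cU$, and the lists of shapes and counters, all have size $N^{O(k+1)}$. They can be enumerated within that time, as can the marks and the keys of their records. With Lemma~\ref{lem:select}, this bounds the expected time of $\Count$. Lemmas~\ref{lem:accuracy} and~\ref{lem:privacy} complete the proof of the proposition.

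By \eqref{eq:sizes}, $\Build$ also takes expected time $N^{O(k+1)}$. A trie with an array of children at each node answers a query in $O(|P|)$ time. With probability at least $1-\beta$, the event $\mathcal E$ holds and the last call to $\Count$ meets its guarantee for failure probability $\beta/2$. Patterns in $\cP$ then have the claimed error. Every other pattern receives the answer $0$, and by Lemma~\ref{lem:split} its true count is below $6\alpha=\Lambda^{O(1)}/\eps$. Privacy is Lemma~\ref{lem:privacy}.
\end{proof}

\subsection{Continual Observation}
Suppose the $n$ letters of a fixed text arrive one at a time, and two streams are neighbors if they differ by one substitution.

\begin{corollary}\label{cor:stream}
There is an $\eps$-DP algorithm under continual observation, with expected total time $N^{O(k+1)}$, that has the following guarantee with probability at least $1-\beta$. For all $a\le b$ and all $P$, its output up to time $b$ gives an estimate of $\occ_k(P,T[a..b])$ with error at most $\Delta_k(P)\Lambda^{O(k+1)}/\eps$.
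\end{corollary}

\begin{proof}
We use the dyadic scheme of~\cite{DNPR,CSS}, numbering the positions from $0$. When a dyadic interval of positions is complete, publish its index, with privacy parameter $\eps/L$ and failure probability $\beta/(2n)$. A position lies in at most $L$ of these fewer than $2n$ intervals, which gives privacy and the overall failure probability.

To answer a query, add the estimates over the dyadic partition of $[a..b]$, which has $O(\log N)$ members. An occurrence that lies in no single member covers the last position of some member. At most $\Delta_k(P)$ occurrences cover each such position, so $O(\Delta_k(P)\log N)$ occurrences are missed.
\end{proof}

\section{Lower Bounds}\label{sec:lower}

Both bounds use substitutions only. The first shows that the factor $\Delta_k(P)$ is needed for individual patterns.

\begin{proposition}\label{prop:single}
Let $|P|\ge2k+1$ and $n\ge2|P|\lceil1/\eps\rceil$, and suppose that some letter of $\Sigma$ does not appear in $P$. If an $\eps$-DP algorithm estimates $\occ_k(P,T)$ within $\eta$ with probability at least $9/10$ on every text, then $\eta\ge\Delta_k(P)/(4(k+1)\eps)$.
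\end{proposition}

\begin{proof}
Write $\Delta=\Delta_k(P)$ and $g=\lceil1/\eps\rceil$. Take a string $S$ of length below $2|P|$ in which $\Delta$ occurrences cover a position $x$. Each of them covers $[x-k..x]$ or $[x..x+k]$, so one of these two windows is covered by at least $\Delta/2$ of them.

Start from the concatenation of $g$ copies of $S$. Overwrite that window in every copy with the absent letter, one position at a time. No step creates an occurrence, and the $g(k+1)$ steps destroy at least $g\Delta/2$ occurrences. So some $g$ consecutive steps lower the count by at least $\gamma=g\Delta/(2(k+1))$.

Consider the texts before and after these steps. If $\eta<\gamma/2$, the event that the estimate exceeds the midpoint of their counts has probability at least $9/10$ on the first and at most $1/10$ on the second. Privacy bounds the ratio by $e^{g\eps}\le e^2<9$, a contradiction.
\end{proof}

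The second bound shows that answering all patterns costs a factor exponential in $k$. It is a reconstruction argument~\cite{DN} based on a least singular value, as in~\cite{KRSU}.

\begin{theorem}\label{thm:lower}
Let $1\le k\le(\log n)/8$ and $|\Sigma|\ge2k+3$. There is a set of patterns, each with $\Delta_k(P)\le2$, with the following property. If a $(1,\frac1{10})$-differentially private algorithm estimates all their $k$-mismatch counts within $\eta$, with probability at least $9/10$ on every text, then
\[
\eta\ge\frac16\Bigl(\frac{\log n}{24k}\Bigr)^{k/2}.
\]
\end{theorem}

\begin{proof}
Put $d=4\lfloor(\log n)/(8k)\rfloor$ and $j=d/4$. Then $d\ge4$ and $(\log n)/(4k)\le d\le(\log n)/(2k)$. Let $\cX$ be the set of concatenations of $k$ binary strings of length $d$, each with $j$ ones. Define $\cY$ in the same way with $j+1$ ones. Strings $x\in\cX$ and $y\in\cY$ are at Hamming distance at least $k$. Equality holds exactly when each of the $k$ parts of $x$, viewed as a set, is contained in the corresponding part of $y$.

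Let $H$ be a string of $2k+1$ distinct letters other than $0$ and $1$. For $b\in\{0,1\}^{\cX}$, let $T_b$ be the concatenation of the strings $H\,x\,b_x$ over all $x\in\cX$. Its length is at most $2^{dk}\cdot2dk\le\sqrt n\log n\le n$. For $y\in\cY$, let $P_y=H\,y\,1$, and let $m=(d+2)k+2$ be the length of these patterns.

\emph{Overlap.} Suppose two occurrences of $P_y$ start at most $m-2k-1$ apart. The $2k+1$ positions under the later copy of $H$ are then covered by both. The two copies of $P_y$ carry different letters at each of them, so one occurrence has more than $k$ mismatches, which is impossible. Hence occurrences start more than $m-2k-1\ge m/2$ apart, and $\Delta_k(P_y)\le2$.

\emph{The counts.} A copy of $P_y$ that is not aligned with a copy of $H$ in $T_b$ mismatches every letter of its own $H$. An aligned copy is an occurrence exactly when $x$ and $y$ are at distance $k$ and $b_x=1$. So the vector of counts is $W^{\otimes k}b$, where $W$ is the inclusion matrix whose rows are the $(j+1)$-subsets of $[d]$ and whose columns are the $j$-subsets.

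Let $V$ be the inclusion matrix of $j$-subsets against $(j-1)$-subsets. The matrices $W^{\top}W$ and $VV^{\top}$ agree off the diagonal, and their diagonal entries are $d-j$ and $j$. Therefore $W^{\top}W=(d-2j)I+VV^{\top}\succeq(d/2)I$. It follows that $\|W^{\otimes k}z\|_2^2\ge(d/2)^k\|z\|_2^2$ for all $z$. Also $|\cY|/|\cX|=((d-j)/(j+1))^k\le3^k$.

\emph{Reconstruction.} Draw $b$ uniformly. From the estimates, choose $\hat b\in\{0,1\}^{\cX}$ whose counts are closest to them in maximum norm. When the estimates are accurate, $\|W^{\otimes k}(\hat b-b)\|_\infty\le2\eta$. In that case $\hat b$ is wrong in at most a $4\eta^2(6/d)^k$ fraction of coordinates.

On the other hand, flipping $b_x$ is one substitution. Privacy with $\eps=1$ and $\delta=1/10$ gives $\Pr[\hat b_x\ne b_x]\ge(1-\delta)/(1+e^{\eps})>0.24$ for every $x$. Hence $0.24\le0.1+4\eta^2(6/d)^k$, and so $\eta\ge\frac16(d/6)^{k/2}$.
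\end{proof}

In particular, the error must be polynomial in $n$ when $k=\lfloor(\log n)/96\rfloor$.

\section{Conclusion}\label{sec:conclusion}

When privacy protects single letters, one index can count all patterns with error within a polylogarithmic factor of what each pattern requires alone. With $k$ mismatches, the extra factor is $(\log n)^{\Theta(k)}$ for $1\le k\le(\log n)^{0.99}$ and polynomial alphabets of at least $2k+3$ letters. Three questions remain: the exact power of the logarithm, a near-linear construction time, and counting occurrences under edit distance.

\appendix

\section{Deferred Proofs from Section~\ref{sec:count}}\label{app:proofs}

\begin{proof}[Proof of Lemma~\ref{lem:select}]
A block has $\tau+1$ starting positions for grams. If $\tau\le4\lambda$, take all grams that occur in blocks of $\cB$. Otherwise put each such gram in $\cS$ independently with probability $4\lambda/\tau$.

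Two occurrences of an aperiodic gram start more than $\tau/4$ apart. So each gram occurs at most four times in a rough block, and the block has between $(\tau+1)/4$ and $\tau+1$ distinct grams. The number of its distinct grams that are chosen has mean between $\lambda$ and $5\lambda$. This number is zero with probability at most $e^{-\lambda}$. By a Chernoff bound, it exceeds $30\lambda$ with probability at most $2^{-30\lambda}$.

Since $\lambda\ge\ln(4|\cB|)$, with probability at least $1/2$ neither happens for any block. Each block then has between $1$ and $120\lambda$ positions at which a chosen gram starts. This property can be checked from $\cB$, and we resample until it holds.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:sparse}]
At a short scale, the window has fewer than $16(k+1)$ positions. Assume the scale is long.

\emph{Rule (M1).} The gram starts within an occurrence of a block of $\cB$ form an interval of $\tau+1$ positions. At most $120\lambda$ of them start a gram of $\cS$. Every mark from (M1) starts a gram of $\cS$ and lies in such an interval.

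Fix a window of $\tau$ positions. Any of these intervals that meets the window contains one of its endpoints. So two of the intervals cover all the marks in the window, and there are at most $240\lambda$ marks. As $\ell\le5(k+1)\tau$, a window of $\ell$ positions has $O((k+1)\lambda)=O((k+1)^2\log N)$ marks from (M1).

\emph{Rules (M2) and (M3).} The marks in a window of $\ell$ positions come from grams that start in an interval of $3\ell$ positions. Split this interval into $O(k+1)$ pieces of at most $\lfloor\tau/2\rfloor$ positions each.

Two periodic grams that start in one piece, with least periods $p$ and $q$, overlap in more than $\tau/2\ge p+q$ letters. By Lemma~\ref{lem:fw}, the overlap has period $\gcd(p,q)$. It contains a full period of each gram, so $\gcd(p,q)$ is a period of both. Thus $p=q$, and the two grams have the same extension.

The periodic grams that start in one piece therefore cover an interval without defects. They have the same nearest defects on each side, and produce at most $4k+2$ marks by (M2). In total, (M2) adds $O((k+1)^2)$ marks of class $0$.

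Since $p$ is the least period, the least rotation of a length-$p$ segment starts in a single residue class modulo $p$ in the extension. So the root positions from one piece are congruent modulo $p$, and they lie in an interval of at most $\tau/2+p$ positions. There are at most $\tau/(2p)+2\le\tau/p$ of them. For class $c$ we have $p\ge2^{c-1}$, which gives $O((k+1)\tau/2^c)=O(\ell/2^c)$ marks in total.
\end{proof}

\section{Related Work}\label{app:related}

\subsubsection*{\bf Private String Algorithms.}
Fichtenberger et al.~\cite{FHU} obtain substring counts as an application of continual counting, with one coordinate for each pattern up to a given length. Steiner~\cite{Steiner} treats one pattern and places the error in the Hamming radius, whereas we place it in the count. Those guarantees are not directly comparable with ours. Steiner's algorithms also separate nearly periodic patterns from the rest, using the structure theorem of Charalampopoulos, Kociumaka and Wellnitz~\cite{CKW}.

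Bernardini et al.~\cite{BBGS} protect whole documents, and show that error proportional to the document length is then necessary for substring counts. We take from them the plan of finding candidates by private doubling and then estimating their counts.

\subsubsection*{\bf Anchors and Errata Trees.}
Choosing positions by local content goes back to winnowing~\cite{SWA}. Rules (M1) and (M3) follow the treatment of aperiodic and periodic regions by the synchronizing sets of Kempa and Kociumaka~\cite{KK}. Matching the two sides of an anchor as a two-dimensional range query is due to K\"arkk\"ainen and Ukkonen~\cite{KU}.

Removing mismatches one at a time is the idea of the errata trees of Cole, Gottlieb and Lewenstein~\cite{CGL}, and a pivot-based version appears in~\cite{BBM}. Charalampopoulos, Kociumaka, Pissis and Radoszewski~\cite{CKPR} combine synchronizing sets, anchors at the first few violations of a period, and errata trees to find longest common substrings with mismatches.

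These works do not concern privacy. Our setting needs three further properties. The structures must be defined from public data alone. The marks must be sparse on every text, so that the sensitivity bound holds in the worst case. Finally, each occurrence must be counted exactly once.

\end{document}
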